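\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\CS}{CS}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Rnil}{R^{\mathrm{nil}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
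\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extended Chern-Simons classes and decorated flags]
{Torsion of extended Chern-Simons classes via decorated flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(F,\nabla)$ be Deligne's canonical extension, to a smooth complex
projective variety $X$, of a flat bundle with unipotent monodromy along a
simple normal crossings divisor. By a recent theorem of Iyer and Simpson, its
extended Chern-Simons classes
\[
  \CS_p(\nabla^{\Del})\in H^{2p-1}(X,\cc/\zz)
\]
are torsion for $p\geq2$.

We give a short proof of this theorem. Using configurations of decorated
flags, we express each period of $\CS_p(\nabla^{\Del})$ as the regulator of a
homology class of the discrete group $GL_r(K)$, where $K$ is a field of
definition of the monodromy. Deformation invariance follows. Rotating the Higgs
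field from $\theta$ to $-\theta$ then shows that the volume regulator vanishes,
and Borel's theorem gives torsion. We need no weight filtrations, Rees bundles,
Deligne cohomology or variations of Hodge structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cheeger and Simons \cite{CS} attached to a flat bundle on a manifold $M$
secondary classes in $H^{2p-1}(M,\cc/\zz)$, and asked whether their real parts
are torsion for $p\geq2$. Bloch \cite{Bloch} conjectured the corresponding
property for the Chern classes, in Deligne cohomology, of a flat bundle on a
smooth projective variety. Reznikov \cite{Reznikov} proved that on such a
variety the secondary classes themselves are torsion. He later treated
quasi-projective varieties \cite[\S6.1]{Reznikov2}. When the monodromy at
infinity is unipotent the classes extend to a compactification, and one can ask
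the finer question of whether the extensions are torsion.

Fix a smooth connected complex projective variety $X$ and a simple normal
crossings divisor $D\subset X$, and put $X^*=X\setminus D$. Let $\Rnil$ be the
affine algebraic set of representations
\[
  \zeta:\pi_1(X^*,x_0)\longrightarrow GL_r(\cc)
\]
whose monodromy around each component of $D$ is unipotent. The flat bundle of
$\zeta\in\Rnil$ has a canonical extension $(F,\nabla)$ to $X$, with logarithmic
poles and nilpotent residues \cite{Deligne}. Removing the poles chart by chart
and averaging gives a smooth connection $\nabla^{\Del}$ on $F$, called
\emph{Deligne's patched connection} (\S\ref{subsec:patched}). Its Chern forms
vanish.

\begin{definition}
The \emph{extended Chern-Simons class}
$\CS_p(\zeta)=\CS_p(\nabla^{\Del})\in H^{2p-1}(X,\cc/\zz)$ is the
Cheeger-Simons class of $(F,\nabla^{\Del})$.
\end{definition}

Our purpose is to give a short proof of the following result of Iyer and
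Simpson \cite[Theorem~1.4]{IS}.

\begin{theorem}[Main theorem]\label{thm:main}
For all $\zeta\in\Rnil$ and all $p\geq2$, the class $\CS_p(\nabla^{\Del})$ has
finite order in $H^{2p-1}(X,\cc/\zz)$.
\end{theorem}

Iyer and Simpson first proved this for smooth $D$ \cite{IS1} and for two
components \cite{IS2}. (Esnault \cite{Esnault} gave an algebraic construction
of extended classes.) Those proofs filter the local system near $D$ and deform
it to its associated graded. At a triple point the filtrations need not have a
common splitting. The general proof in \cite{IS} therefore selects compatible
filtrations by means of contractible posets, and interpolates between them by a
Rees bundle on a cubical scheme. It compares the resulting $K$-theory class
with $\CS_p$ through Deligne cohomology. The imaginary part is treated by
deforming to a variation of Hodge structure and patching indefinite Hermitian
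forms.

We impose no compatibility between filtrations. Near each point of $X$ we
choose any complete flag, with a basis of its associated graded, that is fixed
by the local monodromy. We then record the relative positions of these flags on
overlaps. This leads to the following statement, in which
$\reg_p:H_{2p-1}(GL_r(\cc))\to\cc/\zz$ is the universal Cheeger-Simons class
of flat bundles.

\begin{theorem}\label{thm:comparison}
Let $K$ be a field of characteristic zero, and let
$\zeta:\pi_1(X^*,x_0)\to GL_r(K)$ have unipotent monodromy around each
component of $D$. There is a homomorphism $\zeta_\#:H_*(X)\to H_*(GL_r(K))$
such that
\[
  \CS_p(\sigma\zeta)(\alpha)=\reg_p(\sigma_*\zeta_\#\alpha)
\]
for every embedding $\sigma:K\hookrightarrow\cc$, every $p\geq1$ and every
$\alpha\in H_{2p-1}(X)$.
\end{theorem}

There are five steps in the proof of Theorem~\ref{thm:main}.

\smallskip\noindent
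(1) The complex of configurations of decorated flags computes the homology of
$GL_r(K)$. This is an induction on $r$.

\smallskip\noindent
(2) If a connection locally has parallel decorated flags, then its
Chern-Simons class depends only on their configurations. Together with (1),
this gives Theorem~\ref{thm:comparison}.

\smallskip\noindent
(3) For $p\geq2$ the image of $\reg_p$ is countable. The periods of
$\CS_p(\zeta)$ are continuous in $\zeta$, so they are locally constant.

\smallskip\noindent
(4) Rotating the Higgs field joins a semisimple $\zeta$ to its conjugate dual
inside $\Rnil$. Hence $\CS_p(\zeta)$ equals its complex conjugate.

\smallskip\noindent
(5) We move $\zeta$ to a representation over a number field, apply (4) to all
of its Galois conjugates, and use Borel's theorem.

\medskip
Apart from standard topology and the constructions of \cite{CS} and
\cite{Deligne}, we quote Borel's theorem on the regulator
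(Theorem~\ref{thm:borel}) and the existence and local monodromy of tame
harmonic bundles (Theorem~\ref{thm:harmonic}). Both are also inputs to
\cite{IS}, and neither concerns extended classes. We assume no result of
\cite{IS,IS1,IS2,Reznikov}.

The overall plan of rigidity, vanishing of volumes and Borel's theorem is
Reznikov's. Locally nil-flat connections, and the idea of pulling the extended
class back from a universal one, come from \cite{IS1}, which follows a
suggestion of Deligne. Decorated flags were used for the Chern-Simons
invariants of boundary-unipotent representations of $3$-manifold groups by
Zickert \cite{Zickert} and by Garoufalidis, Thurston and Zickert \cite{GTZ},
and for Chern classes by Goncharov \cite{Goncharov}. Here we must allow all
configurations, including the non-generic ones. Step~(1) is a close relative of
a theorem of Clausen and {\O}rsnes Jansen \cite{CJ} on the homology of the
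reductive Borel-Serre category. Like that theorem, it rests on the argument of
Quillen \cite{Quillen} and Nesterenko-Suslin \cite{NS} for block triangular
groups. The circle action in Step~(4) is that of Hitchin and Simpson, see
\cite{Simpson92}, and the fact that scaling the Higgs field preserves
unipotence is also used in \cite{IS}. For the role of $\theta\mapsto-\theta$ in
the compact case, compare \cite{Korman}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls the classes and Borel's theorem.
Sections~\ref{sec:flags} and~\ref{sec:nilflat} carry out Steps (1) and (2).
Section~\ref{sec:deformation} deduces Theorem~\ref{thm:comparison} and
deformation invariance. Section~\ref{sec:volume} treats the volume regulator,
and Section~\ref{sec:proof} completes the proof.

\subsection{Conventions}
Homology has integer coefficients unless stated otherwise, and the homology of
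a group is that of the discrete group. Singular simplices in manifolds are
smooth. We identify $H^n(M,\cc/\zz)$ with $\Hom(H_n(M),\cc/\zz)$, and we write
$G=GL_r(\cc)$. A \emph{coordinate polydisc} in $X$ is one in which
$D=\{z_1\cdots z_a=0\}$ for some $a\geq0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential characters}

For a connection $\nabla$ with curvature $R$ on a complex vector bundle
$E\to M$, put $P(\nabla)=(\sqrt{-1}/2\pi)^p\Tr(R^p)$. This form represents the
integral class $p!\,\ch_p(E)$. Its Cheeger-Simons character
$\widehat P(\nabla)$ is a homomorphism from the $(2p-1)$-cycles of $M$ to
$\cc/\zz$; see \cite[\S\S2,\,4]{CS} and \cite[\S3]{DHZ}. It is natural under
pullback, additive under direct sums, and real when $\nabla$ is unitary. For a
$2p$-chain $b$ we have
\begin{equation}\label{eq:boundary}
  \widehat P(\nabla)(\partial b)=\int_bP(\nabla).
\end{equation}
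For a smooth path of connections $\nabla_t$ with curvatures $R_t$, and a cycle
$y$, we have
\begin{equation}\label{eq:variation}
\begin{gathered}
  \widehat P(\nabla_1)(y)-\widehat P(\nabla_0)(y)=\int_y TP,\\
  TP=p\Bigl(\frac{\sqrt{-1}}{2\pi}\Bigr)^p
  \int_0^1\Tr\bigl(\dot\nabla_t\wedge R_t^{p-1}\bigr)\,dt ,
\end{gathered}
\end{equation}
and $d\,TP=P(\nabla_1)-P(\nabla_0)$. We write $TP(\nabla_0,\nabla_1)$ when the
path is linear. If $P(\nabla)=0$, the character is a class
$\CS_p(\nabla)\in H^{2p-1}(M,\cc/\zz)$.

\begin{remark}[Normalization]\label{rem:normalization}
Suppose that all Chern forms of $\nabla$ vanish and that $M$ has the homotopy
type of a finite complex. Then the integral Chern classes are torsion. The
product of two characters with zero curvature is, up to sign, the cup product
of one with the integral class of the other \cite[\S1]{CS}, so it is torsion
too. By Newton's identities, $\CS_p(\nabla)$ is then $(-1)^{p-1}p$ times the
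character of $c_p$, modulo torsion. Thus Theorem~\ref{thm:main} has the same
content whether it is stated for $c_p$, for $p!\,\ch_p$ or, modulo $\qq$, for
$\ch_p$.
\end{remark}

\subsection{The universal regulator class}

There is a homomorphism $\reg_p:H_{2p-1}(G)\to\cc/\zz$ such that
$\CS_p(\nabla)=\reg_p\circ\rho_*$ for every flat bundle of rank $r$. Here
$\rho$ is the monodromy, and $\rho_*:H_*(M)\to H_*(G)$ is induced by the
classifying map. Every class in $H_*(G)$ has the form $\rho_*\alpha$, where $M$
is an open regular neighbourhood of a connected finite simplicial complex in a
Euclidean space. Let $\tau$ be the automorphism $g\mapsto{}^t\bar g^{-1}$ of
$G$. The next lemma is well known.

\begin{lemma}\label{lem:reg}
\textup{(a)} We have $\reg_p(\tau_*\xi)=\overline{\reg_p(\xi)}$ for all
$\xi\in H_{2p-1}(G)$.

\textup{(b)} If $p\geq2$, the image of $\reg_p$ is countable.
\end{lemma}

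\begin{proof}
(a) Choose a Hermitian metric, and write a flat connection with monodromy
$\rho$ as $\nabla_0+A$ with $\nabla_0$ unitary. The adjoint connection
$\nabla_0-A^*$ is flat with monodromy $\tau\rho$. The forms
$TP(\nabla_0,\nabla_0+A)$ and $TP(\nabla_0,\nabla_0-A^*)$ are complex
conjugate, and $\widehat P(\nabla_0)$ is real. Now apply \eqref{eq:variation}.

(b) Countably many pairs $(M,\alpha)$ suffice to represent all classes. For
each of them, the algebraic set $\Hom(\pi_1M,G)$ is a finite union of connected
manifolds. A smooth path of representations is realized by a smooth path of
flat connections on one bundle, and $TP=0$ along it because $p\geq2$. So
$\reg_p(\rho_*\alpha)$ takes finitely many values as $\rho$ varies.
\end{proof}

By additivity, the maps $\reg_p$ for different ranks are compatible. They
induce a $\qq$-linear map $H_{2p-1}(GL(\cc),\qq)\to\cc/\qq$, which we also call
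$\reg_p$. Its imaginary part is a non-zero multiple of Borel's class, by
\cite[Theorem~3]{DHZ} and Remark~\ref{rem:normalization}. The injectivity of
Borel's regulator can therefore be stated as follows.

\begin{theorem}[Borel \cite{Borel,Borel2}; see also
{\cite[Chapter~9]{BG}}]\label{thm:borel}
Let $K$ be a number field and $p\geq2$. Suppose that
$\xi\in K_{2p-1}(K)\otimes\qq\subset H_{2p-1}(GL(K),\qq)$ satisfies
$\Ima\reg_p(\sigma_*\xi)=0$ for every $\sigma:K\hookrightarrow\cc$. Then
$\xi=0$.
\end{theorem}

\subsection{Deligne's patched connection}\label{subsec:patched}

Let $\zeta\in\Rnil$. On a coordinate polydisc, let $T_1,\dots,T_a$ be the
commuting local monodromies and put $N_j=-(2\pi\sqrt{-1})^{-1}\log T_j$. If $v$
is a multivalued flat frame, then
\begin{equation}\label{eq:frame}
  e=\exp\Bigl(\sum_jN_j\log z_j\Bigr)v
\end{equation}
is single valued. The canonical extension $F$ is the holomorphic bundle for
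which these $e$ are frames across $D$ \cite{Deligne}.

Cover $X$ by finitely many coordinate polydiscs $U_i$, and choose a subordinate
partition of unity $\chi_i$. On $F|_{U_i}$ we have the flat connection
\[
  \nabla_i=\nabla-\sum_jN^{(i)}_j\,\frac{dz^{(i)}_j}{z^{(i)}_j},
\]
for which the frames \eqref{eq:frame} are parallel. By definition,
$\nabla^{\Del}=\sum_i\chi_i\nabla_i$. The $U_i$ are taken so small that, for
each $x\in X$, all those containing $x$ lie in one coordinate polydisc $B_x$.
This is possible by Lebesgue's covering lemma. The same condition is used in
\cite[Appendix~D]{IS} to make the Chern forms vanish, and we reprove that
vanishing in \S\ref{subsec:comparison}.

\section{The complex of decorated flags}\label{sec:flags}

\subsection{Complexes of tuples}

Let a group $\Gamma$ act on a non-empty set $S$. Let $C(S)$ be the complex with
$C_m(S)=\zz[S^{m+1}]$, whose differential is the alternating sum of the maps
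omitting one entry. We write $H_*(\Gamma:S)$ for the homology of the
coinvariants $C(S)_\Gamma$. Thus $H_*(\Gamma:\Gamma)=H_*(\Gamma)$.

Any two $\Gamma$-maps $\phi,\psi:S\to S'$ induce the same map on these groups,
because of the equivariant homotopy
\[
  (s_0,\dots,s_m)\longmapsto
  \sum_j(-1)^j(\phi s_0,\dots,\phi s_j,\psi s_j,\dots,\psi s_m).
\]
We use three consequences.
\begin{enumerate}
\item[(i)] If there are $\Gamma$-maps in both directions between $S$ and $S'$,
they induce inverse isomorphisms.
\item[(ii)] If $\Gamma$ fixes a point of $S$, then $H_*(\Gamma:S)$ is $\zz$,
placed in degree $0$.
\item[(iii)] All orbit maps $\Gamma\to S$ induce the same map
$\iota:H_*(\Gamma)\to H_*(\Gamma:S)$. It is natural in $(\Gamma,S)$, and it is
an isomorphism if the action is free.
\end{enumerate}

\subsection{The homology of configurations}

Let $V$ be a vector space of dimension $r$ over a field $K$ of characteristic
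zero.

\begin{definition}
A \emph{decorated flag} in $V$ is a complete flag
$0=V_0\subset\dots\subset V_r=V$, together with a non-zero vector in each
$V_j/V_{j-1}$. The set of decorated flags is denoted by $\calA(V)$. A
\emph{configuration} is an element of
$\Conf_m(K)=GL_r(K)\backslash\calA(K^r)^{m+1}$.
\end{definition}

An endomorphism is \emph{strictly triangular} for a flag if it maps each $V_j$
into $V_{j-1}$. The stabilizer of a decorated flag consists of the $1+N$ with
$N$ strictly triangular. A tuple of decorated flags in any $r$-dimensional
space has a well-defined configuration.

\begin{theorem}\label{thm:homology}
The map $\iota:H_*(GL(V))\to H_*(GL(V):\calA(V))$ is an isomorphism. In other
words, the complex $\zz[\Conf_\bullet(K)]$ computes $H_*(GL_r(K))$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Put $\Gamma=GL(V)$
and $S=V\setminus\{0\}$.

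\smallskip\noindent
\textit{Step 1: Reduction to stabilizers of vectors.}
For $S'=\Gamma$ and for $S'=\calA(V)$, consider the double complex
\[
  \bigl(C_m(S)\otimes C_q(S')\bigr)_\Gamma
  =\bigoplus_{s'}C_m(S)_{\Gamma_{s'}}
  =\bigoplus_{s}C_q(S')_{\Gamma_s}.
\]
Here $s'$ and $s$ run over representatives of the orbits in $(S')^{q+1}$ and
$S^{m+1}$. In both cases the stabilizer $\Gamma_{s'}$ fixes a non-zero vector.
By (ii) and the first decomposition, the augmentation from the total complex to
$C(S')_\Gamma$ is a quasi-isomorphism. An orbit map $\Gamma\to\calA(V)$ induces
a map between the two double complexes. By the second decomposition and (iii),
it now suffices to show that
\[
  \iota:H_*(\Gamma_s)\longrightarrow H_*(\Gamma_s:\calA(V))
\]
is an isomorphism for each $s$. Let $V'\neq0$ be the span of the entries of
$s$, and put $V''=V/V'$. The group $\Gamma_s$ consists of the automorphisms
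that are the identity on $V'$, so it is an extension
\[
  1\longrightarrow A\longrightarrow\Gamma_s\longrightarrow GL(V'')
  \longrightarrow1,\qquad A=\Hom(V'',V').
\]

\smallskip\noindent
\textit{Step 2: The map $H_*(\Gamma_s)\to H_*(GL(V''))$ is an isomorphism.}
For $q>0$ the group $H_q(A)=\bigwedge^q_\qq A$ is a $\qq$-vector space, on
which the central element $2\in GL(V'')$ acts by $2^{-q}$. A central element
acts trivially on group homology with any coefficients. Hence the invertible
scalar $1-2^{-q}$ kills $H_*(GL(V''),H_q(A))$, and these groups vanish. The
Hochschild-Serre spectral sequence gives the claim.

\smallskip\noindent
\textit{Step 3: Comparison of flags.}
A decorated flag in $V$ projects to one in $V''$, after repeated subspaces are
discarded. Conversely, fix a decorated flag in $V'$. Following it by the
preimage of a decorated flag in $V''$ gives one in $V$. Both maps are
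$\Gamma_s$-equivariant, so (i) gives
\[
  H_*(\Gamma_s:\calA(V))\cong H_*(\Gamma_s:\calA(V''))
  =H_*(GL(V''):\calA(V'')).
\]
By naturality and Step 2, the map $\iota$ for $(\Gamma_s,\calA(V))$ is
identified with the map $\iota$ for $(GL(V''),\calA(V''))$. The latter is an
isomorphism by induction.
\end{proof}

\subsection{Configuration cocycles}\label{subsec:cocycles}

A \emph{configuration cocycle} $c$ over $K$ on a manifold $M$ consists of an
open covering $\{W_i\}$ and locally constant maps
\[
  c_{i_0\dots i_m}:W_{i_0}\cap\dots\cap W_{i_m}\longrightarrow\Conf_m(K),
\]
such that omitting an index corresponds to omitting a flag.

Let $\calW_{m,q}$ be the direct sum, over all $(i_0,\dots,i_m)$, of the groups
of singular $q$-chains of $W_{i_0}\cap\dots\cap W_{i_m}$. By the
Mayer-Vietoris principle \cite[\S15]{BT}, the augmentation from $\Tot\calW$ to
the singular complex of $M$ is a quasi-isomorphism. The cocycle defines a chain
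map $\Tot\calW\to\zz[\Conf_\bullet(K)]$, which evaluates $c_{i_0\dots i_m}$ on
points and is zero for $q>0$. Composing with $\iota^{-1}$, we obtain
\[
  c_\#:H_*(M)\longrightarrow H_*(GL_r(K)).
\]
Since $\iota$ is natural, this construction commutes with extension of the
field.

\section{Locally nil-flat connections}\label{sec:nilflat}

A smooth decorated flag in a vector bundle is \emph{parallel} for a connection
if it is preserved by parallel transport. Equivalently, the connection matrix
in an adapted frame is strictly upper triangular. Call a connection
\emph{locally nil-flat} if it has a parallel decorated flag near every point.
This is equivalent to the notion in \cite{IS1,IS}. The curvature is then
strictly upper triangular in adapted frames, so all Chern forms vanish.

Given parallel decorated flags $f_i$ on the members $W_i$ of an open covering,
the configuration of $(f_{i_0}(x),\dots,f_{i_m}(x))$ is locally constant in
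$x$, by parallel transport. So the $f_i$ define a configuration cocycle over
$\cc$.

\begin{proposition}\label{prop:universal}
Let $(E,\nabla)$ be a locally nil-flat bundle of rank $r$ on a manifold $M$.
Let $c$ be the cocycle of any such family of parallel decorated flags. Then
$\CS_p(\nabla)=\reg_p\circ c_\#$ for all $p\geq1$.
\end{proposition}

\begin{proof}
\textit{Step 1: A universal complex for $\CS_p$.}
Let $Y_q$ be the free abelian group on the pairs $(E,\nabla)$, where $E$ is a
smooth rank $r$ subbundle of $\Delta^q\times\cc^n$ for some $n$, and $\nabla$
is a connection on $E$ with $P(\nabla)=0$. We identify pairs along
$\cc^n\subset\cc^{n+1}$. Restriction to faces makes $Y_\bullet$ a complex.

Such an $E$ is given by a simplex $\phi$ in a Grassmannian. Let $\nabla^u$ be
the connection on the tautological bundle defined by orthogonal projection. For
a $(2p-1)$-cycle $y=\sum_kn_k(E_k,\nabla_k)$ of $Y_\bullet$, set
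\[
  a(y)=\widehat P(\nabla^u)\Bigl(\sum_kn_k\phi_k\Bigr)
  +\sum_kn_k\int_{\Delta^{2p-1}}TP(\phi_k^*\nabla^u,\nabla_k)\ \in\cc/\zz .
\]
By \eqref{eq:boundary} and Stokes' theorem, the value of $a$ on the boundary of
$(E,\nabla)\in Y_{2p}$ is $\int_{\Delta^{2p}}P(\nabla)=0$. Hence $a$ is defined
on $H_{2p-1}(Y_\bullet)$.

\smallskip\noindent
\textit{Step 2: Adding flags.}
Let $Z_{m,q}$ be the free abelian group on the tuples
$(E,\nabla,f_0,\dots,f_m)$, where $(E,\nabla)$ is a generator of $Y_q$ and the
$f_j$ are parallel decorated flags over $\Delta^q$. This is a double complex,
with two augmentations
\[
  Y_\bullet\xleftarrow{\ \epsilon\ }\Tot Z
  \xrightarrow{\ \kappa\ }\zz[\Conf_\bullet(\cc)].
\]
The map $\epsilon$ forgets the flag when $m=0$ and is zero for $m>0$. The map
$\kappa$ takes the configuration when $q=0$ and is zero for $q>0$.

We claim that $\kappa$ is a quasi-isomorphism. For fixed $m$, the complex
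$Z_{m,\bullet}$ is the direct sum of subcomplexes $Z^f$, one for each
configuration, represented by $f\in\calA(\cc^r)^{m+1}$. It suffices to show
that each $Z^f$ has the homology of a point.

The stabilizer $G_f$ is $1+\mathfrak n$, where $\mathfrak n$ is the vector
space of endomorphisms that are strictly triangular for every flag of $f$. So
$G_f$ is a contractible closed subgroup of $G$. The Stiefel manifold $\St_n$ of
linear injections $\cc^r\to\cc^n$ is $2(n-r)$-connected, and therefore so is
$Q_n=\St_n/G_f$. The manifold $Q_n$ parametrizes $r$-planes in $\cc^n$ equipped
with decorated flags in the configuration $f$. A generator of $Z^f$ inside
$\cc^n$ is thus a pair $(s,\nabla)$, where $s$ is a simplex in $Q_n$ and
$\nabla$ is a connection on the principal $G_f$-bundle $s^*\St_n$.

Fix a connection $\nabla^Q$ on $\St_n\to Q_n$. Pull $s^*\St_n$ back to
$\Delta^q\times[0,1]$, give it the connection $(1-t)\nabla+t\,s^*\nabla^Q$, and
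subdivide the prism in the standard way. This construction commutes with faces.
On the subcomplex of $Z^f$ generated inside $\cc^n$, it is a chain homotopy
from the identity to the map $(s,\nabla)\mapsto(s,s^*\nabla^Q)$. That map
factors through the singular complex of $Q_n$. A reduced $q$-cycle of $Z^f$
lies inside $\cc^n$ for some $n$ with $2(n-r)\geq q$, so it is a boundary. This
proves the claim.

We can now define
\[
  \beta=a\circ\epsilon_*\circ\kappa_*^{-1}\circ\iota:
  H_{2p-1}(G)\longrightarrow\cc/\zz .
\]

\smallskip\noindent
\textit{Step 3: The formula $\CS_p(\nabla)=\beta\circ c_\#$.}
Embed the given bundle $E$ in $M\times\cc^n$. Sending a simplex $s$ to
$s^*(E,\nabla)$ maps the singular complex of $M$ to $Y_\bullet$. By naturality
and \eqref{eq:variation}, the pullback of $a$ is $\CS_p(\nabla)$. Sending a
simplex $s$ of $W_{i_0}\cap\dots\cap W_{i_m}$ to
$s^*(E,\nabla,f_{i_0},\dots,f_{i_m})$ gives a map $\calW\to Z$. Its composite
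with $\epsilon$ is the augmentation of $\calW$ followed by the previous map.
Its composite with $\kappa$ is the chain map of \S\ref{subsec:cocycles}. The
formula follows.

\smallskip\noindent
\textit{Step 4: Identification of $\beta$.}
Apply Step 3 to a flat bundle with monodromy $\rho$, using the flags defined by
local flat frames. The relative positions of these frames give a chain map
$\Tot\calW\to C(G)_G$, which is the \v{C}ech description of the classifying
map. Its composite with $C(G)_G\to\zz[\Conf_\bullet(\cc)]$ is the chain map of
$c$. Hence $c_\#=\rho_*$, and
$\beta\circ\rho_*=\CS_p(\nabla)=\reg_p\circ\rho_*$. Every class in
$H_{2p-1}(G)$ lies in the image of some $\rho_*$, so $\beta=\reg_p$.
\end{proof}

\section{Comparison with the regulator and deformation invariance}
\label{sec:deformation}

\subsection{Proof of Theorem~\ref{thm:comparison}}\label{subsec:comparison}

Let $L$ be the $K$-local system of $\zeta$, and keep the notation of
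\S\ref{subsec:patched}. For $x\in X$, the monodromy of $L$ on $B_x\setminus D$
is generated by commuting unipotent operators, so it fixes a decorated flag.
Choose such a flat decorated flag $f_x$ of $L$ on $B_x\setminus D$. Choose also
an open neighbourhood $W_x\subset B_x$ of $x$ that meets the support of
$\chi_i$ only if $x\in U_i$.

The configuration of $(f_{x_1},\dots,f_{x_m})$ is a locally constant function
on the complement of $D$ in $W_{x_1}\cap\dots\cap W_{x_m}$. It extends uniquely
to a locally constant function across $D$, because removing $D$ disconnects no
connected open set. We obtain a configuration cocycle $c$ over $K$ on all of
$X$, and we put $\zeta_\#=c_\#$.

Fix $\sigma:K\hookrightarrow\cc$, and let $(F,\nabla)$ be the canonical
extension for $\sigma\zeta$. On $B_x$, take the frame $v$ in \eqref{eq:frame}
adapted to $f_x$. The $N_j$ are strictly triangular for $f_x$, so $e$ defines
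the same decorated flag. Thus $f_x$ extends to a decorated flag of $F|_{B_x}$.
On $W_x\setminus D$ we have
\[
  \nabla^{\Del}=\nabla-\sum_{i:\,x\in U_i}\ \sum_j
  \chi_i\,N_j^{(i)}\,\frac{dz_j^{(i)}}{z_j^{(i)}} .
\]
The flag $f_x$ is parallel for $\nabla$. Each $N_j^{(i)}$ in the sum is a
multiple of the logarithm of the monodromy along a loop in
$U_i\setminus D\subset B_x\setminus D$, so it is strictly triangular for $f_x$.
Hence $f_x$ is parallel for $\nabla^{\Del}$ on $W_x\setminus D$, and by
continuity on $W_x$.

So $\nabla^{\Del}$ is locally nil-flat, and the image of $c$ under $\sigma$ is
the cocycle of a family of parallel decorated flags.
Proposition~\ref{prop:universal} gives
$\CS_p(\sigma\zeta)=\reg_p\circ\sigma_*\circ\zeta_\#$. \qed

\subsection{Deformation invariance}

\begin{proposition}\label{prop:rigid}
For $p\geq2$, the class $\CS_p(\zeta)$ is constant on each connected component
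of $\Rnil$.
\end{proposition}

\begin{proof}
Fix $\alpha\in H_{2p-1}(X)$. By Theorem~\ref{thm:comparison} with $K=\cc$, and
Lemma~\ref{lem:reg}(b), the function $\zeta\mapsto\CS_p(\zeta)(\alpha)$ has
countable image in $\cc/\zz$. A non-empty countable connected subset of
$\cc/\zz$ is a point, so it suffices to prove that the function is continuous.

For each $i$ fix a path in $X^*$ from $x_0$ to $U_i\setminus D$, and branches
of the logarithms at its end. Transport of the standard basis and formula
\eqref{eq:frame} give a frame $e_i(\zeta)$ over $U_i$ of the canonical
extension $F_\zeta$. Write $e_k(\zeta)=e_i(\zeta)g_{ik}(\zeta)$. The matrix
$g_{ik}(\zeta)$ is holomorphic on $U_i\cap U_k$. Away from $D$ it is locally of
the form
\[
  \exp\Bigl(-\sum_jN^{(i)}_j\log z^{(i)}_j\Bigr)\,\zeta(\gamma)\,
  \exp\Bigl(\sum_jN^{(k)}_j\log z^{(k)}_j\Bigr),
\]
where $\gamma$ is a fixed loop and the matrices $N^{(i)}_j$, $N^{(k)}_j$ are
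polynomial in $\zeta$. By Cauchy's formula on tori avoiding $D$, the matrix
$g_{ik}(\zeta)$ depends continuously on $\zeta$, with all derivatives, on
compact subsets of $U_i\cap U_k$.

In the frame $e_k$, the connection $\nabla^{\Del}$ has matrix
$\sum_i\chi_i\,g_{ik}^{-1}dg_{ik}$. Let $\Phi_i$ send $e_i(\zeta)$ to
$e_i(\zeta')$, and put $\Phi=\sum_i\chi_i\Phi_i:F_\zeta\to F_{\zeta'}$. In the
frames $e_k$, the matrix of $\Phi$ is
$\sum_i\chi_i\,g_{ki}(\zeta')g_{ik}(\zeta)$, which tends to $1$ as
$\zeta'\to\zeta$. Since $X$ is compact, $\Phi$ is an isomorphism for $\zeta'$
near $\zeta$, and $\Phi^*\nabla^{\Del}_{\zeta'}\to\nabla^{\Del}_\zeta$ in the
$\mathcal C^\infty$ topology. Continuity now follows from \eqref{eq:variation}.
\end{proof}

\section{The volume regulator}\label{sec:volume}

The \emph{volume regulator} of $\zeta\in\Rnil$ is
$\vol_p(\zeta)=\Ima\CS_p(\zeta)\in H^{2p-1}(X,\rr)$.

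\subsection{Tame harmonic bundles}

A Hermitian metric $h$ on a flat bundle $(E,\nabla)$ over $X^*$ determines a
decomposition $\nabla=\nabla_h+\theta+\theta^*$, where $\nabla_h$ is unitary
and $\theta$ is an endomorphism-valued $(1,0)$-form. The metric is
\emph{pluri-harmonic} if
\begin{equation}\label{eq:harmonic}
  \nabla_h\theta=0,\qquad\theta\wedge\theta=0,\qquad
  \nabla_h^2+[\theta,\theta^*]=0 .
\end{equation}
Conversely, these equations imply that $\nabla_h+\theta+\theta^*$ is flat. The
resulting \emph{harmonic bundle} is \emph{tame} if the Higgs bundle
$(E,\nabla_h^{0,1},\theta)$ has an extension to $X$ on which $\theta$ has
logarithmic poles. The eigenvalues of the residues of $\theta$ do not depend on
the extension.

\begin{theorem}\label{thm:harmonic}
\textup{(a) (Mochizuki \cite[Part~5]{Mochizuki}, refining Jost-Zuo \cite{JZ}.)}
Every semisimple flat bundle on $X^*$ has a tame pluri-harmonic metric for
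which the residues of $\theta$ have purely imaginary eigenvalues.

\textup{(b) (Simpson \cite[table on p.~720]{Simpson90}.)}
Consider a tame harmonic bundle on a punctured curve. Give its Higgs bundle the
parabolic structure defined by the growth of the $h$-norms of holomorphic
sections. Then the eigenvalues of the monodromy at a puncture are the numbers
\[
  \exp\bigl(2\pi\sqrt{-1}\,b+4\pi\Ima a\bigr),
\]
where $b\in\rr$ runs over the parabolic weights, and $a$ runs over the
eigenvalues of the residue of $\theta$ on the graded piece of weight $b$.
\end{theorem}

The signs in (b) are those of \cite[\S2.2]{DPS}; they play no role below.

\subsection{Vanishing}

\begin{proposition}\label{prop:volume}
For all $\zeta\in\Rnil$ and $p\geq2$, we have $\vol_p(\zeta)=0$.
\end{proposition}

\begin{proof}
The semisimplification of $\zeta$ is a limit of conjugates of $\zeta$, so it
lies in the same connected component of $\Rnil$. By
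Proposition~\ref{prop:rigid} we may assume that $\zeta$ is semisimple. Take $h$
as in Theorem~\ref{thm:harmonic}(a). For $|\lambda|=1$, the equations
\eqref{eq:harmonic} and tameness are unchanged when $\theta$ is replaced by
$\lambda\theta$. Hence
\[
  \nabla_\lambda=\nabla_h+\lambda\theta+\bar\lambda\theta^*
\]
is the flat connection of a tame harmonic bundle. Let $\zeta_\lambda$ be its
monodromy in a fixed $h$-orthonormal basis at $x_0$. It depends continuously on
$\lambda$, and after conjugating $\zeta$ we have $\zeta_1=\zeta$.

We check that $\zeta_\lambda\in\Rnil$. Restrict to a smooth curve in $X$ that
meets every component of $D$ and is transverse to $D$, and apply
Theorem~\ref{thm:harmonic}(b). At $\lambda=1$ the local monodromy is unipotent,
so every pair $(b,a)$ satisfies $b\in\zz$ and $\Ima a=0$. Since $a$ is purely
imaginary, $a=0$. Changing $\lambda$ alters neither the holomorphic bundle nor
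the metric, so it replaces $(b,a)$ by $(b,\lambda a)=(b,0)$. The local
monodromy therefore remains unipotent.

Finally, $\nabla_{-1}=\nabla_h-\theta-\theta^*$ is the $h$-adjoint of $\nabla$,
so $\zeta_{-1}=\tau\zeta$. A decorated flag in a vector space determines one in
the conjugate dual space, by taking annihilators and dual vectors in reverse
order. This gives a $\tau$-equivariant map $\calA(\cc^r)\to\calA(\cc^r)$. In
\S\ref{subsec:comparison}, use for $\tau\zeta$ the images of the flags chosen
for $\zeta$. Then $(\tau\zeta)_\#=\tau_*\zeta_\#$, by naturality of $\iota$.
Proposition~\ref{prop:rigid}, Theorem~\ref{thm:comparison} and
Lemma~\ref{lem:reg}(a) now give
\[
  \CS_p(\zeta)=\CS_p(\tau\zeta)=\reg_p\circ\tau_*\circ\zeta_\#
  =\overline{\CS_p(\zeta)}. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: Reduction to a number field.}
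The group $\pi_1(X^*,x_0)$ is finitely presented, and $\Rnil$ is defined by
polynomial equations over $\qq$. Each of its irreducible components is
therefore defined over $\overline\qq$ and has a $\overline\qq$-point. By
Proposition~\ref{prop:rigid}, we may assume that $\zeta$ takes values in
$GL_r(K)$ for a number field $K\subset\cc$.

\smallskip\noindent
\textit{Step 2: Vanishing of all volumes.}
Fix $\alpha\in H_{2p-1}(X)$, and let $\xi$ be the image of $\zeta_\#\alpha$ in
$H_{2p-1}(GL(K),\qq)$. For every $\sigma:K\hookrightarrow\cc$, the
representation $\sigma\zeta$ lies in $\Rnil$. So Theorem~\ref{thm:comparison}
and Proposition~\ref{prop:volume} give
\[
  \Ima\reg_p(\sigma_*\xi)=\vol_p(\sigma\zeta)(\alpha)=0 .
\]

\smallskip\noindent
\textit{Step 3: Torsion.}
By the Milnor-Moore theorem, $H_*(GL(K),\qq)$ is generated by the groups
$K_n(K)\otimes\qq$, $n>0$, under the product induced by block sum. Write
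$\xi=\xi'+\xi''$, where $\xi'\in K_{2p-1}(K)\otimes\qq$ and $\xi''$ is a sum of
products of two classes of positive degree. By additivity, the pullback of
$\reg_p$ under block sum is the sum of its pullbacks under the two projections.
Each projection kills a cross product of two classes of positive degree. Hence
$\reg_p(\sigma_*\xi'')=0$ for all $\sigma$. By Step 2 and
Theorem~\ref{thm:borel}, we have $\xi'=0$. Therefore $\reg_p(\xi)=0$ in
$\cc/\qq$, which by Theorem~\ref{thm:comparison} means that
\[
  \CS_p(\zeta)(\alpha)\in\qq/\zz .
\]
This holds for every $\alpha$ in the finitely generated group $H_{2p-1}(X)$, so
$\CS_p(\zeta)$ has finite order.
\end{proof}

\end{document}
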